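# The hierarchy of polynomial kernels from one parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witteveen, Bottesch and Torenvliet proved that ordinary, constant-query, psize, truth-table and Turing polynomial kernels form a strict hierarchy inside FPT. We derive all five separations from one construction and one short lemma. An oracle contains the first $t$ strings of a list, and one long instance asks whether $t$ is even. A machine can distinguish $t-1$ from $t$ only by querying the $t$-th string. Five choices of the list give the five separations. The proof is self-contained, and its lower bounds hold against kernels of every size $2^{o(k)}$.

## 1. Introduction

### Definitions

We use the definitions of [WBT19], with multitape Turing machines. A *parameterized problem* is a pair $(X,\kappa)$, where $X\subseteq\{0,1\}^*$ and $\kappa:\{0,1\}^*\to\mathbb N$ is polynomial-time computable with $\kappa(x)\le |x|$. For an input $x$ we write $n=|x|$ and $k=\kappa(x)$.

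A *Turing kernel of size $g$* is an oracle machine $M$ such that $M^X$ decides $X$ in polynomial time, using only queries of length at most $g(k)$. It is *polynomial* if $g$ is a polynomial. There are three special cases.

- An *ordinary kernel* makes one query and outputs the oracle's answer.
- A *truth-table kernel* makes queries that do not depend on the oracle's answers.
- A *psize kernel* is a polynomial truth-table kernel that makes $\mathrm{poly}(k)$ queries and obtains its output by applying a circuit to the answers. The circuit has size $\mathrm{poly}(k)$ and is computed from the input in polynomial time.

### Previous results

Bodlaender, Downey, Fellows and Hermelin [BDFH09] constructed a problem that is solvable in time $O(2^kn)$ and has no polynomial ordinary kernel. Witteveen, Bottesch and Torenvliet proved the following.

**Hierarchy Theorem [WBT19].** *Among decidable parameterized problems, the classes defined by polynomial kernels of each kind satisfy*

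$$\text{ordinary}\subsetneq\text{constant-query}\subsetneq\text{psize}\subsetneq\text{truth-table}\subsetneq\text{Turing}\subsetneq\mathrm{FPT}.$$

*One query suffices for the first separation. For the last, given any time-constructible $g\in2^{o(k)}$, some problem solvable in time $O(2^kn)$ has no Turing kernel of size $g$.*

This collects their Theorems 1–5. (Their conditional lower bounds for compositional problems are a separate result, not treated here.) Theirs is the only proof I know of. It consists of:

- three stage constructions, based on negation, disjunction and pointer chasing;
- a fourth construction, described as similar and omitted;
- an argument from the Time Hierarchy Theorem, using a parameterization tailored to $g$.

### What is new

The contribution is a single argument that replaces all five. It proves the following statement.

**Theorem.** *There are a parameterization $\kappa$ and decidable sets $X_1,\dots,X_5$ with the properties below. The kernels in the middle column have size $k$. Those in the right column are excluded for every size $g\in2^{o(k)}$.*

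| $i$ | $(X_i,\kappa)$ has | $(X_i,\kappa)$ has no |
|---|---|---|
| 1 | a one-query Turing kernel | ordinary kernel |
| 2 | a psize kernel | Turing kernel with $O(1)$ queries, even adaptive ones |
| 3 | a truth-table kernel | truth-table kernel with $2^{o(k)}$ queries, hence no psize kernel |
| 4 | a Turing kernel | truth-table kernel |
| 5 | an $O(2^k+n)$-time algorithm | Turing kernel |

Rows 1–5 imply Theorems 1, 3, 2, 4 and 5 of [WBT19], respectively. They are also somewhat stronger. Rows 1–4 exclude subexponential size as well as polynomial size. In row 5, one problem works for all $g$, and no constructibility assumption is needed.

The ingredients have classical sources. The use of long instances whose answers are determined by short ones is from [WBT19]. The corresponding separations of polynomial-time reducibilities are due to Ladner, Lynch and Selman [LLS75]. Diagonalizing at widely spaced lengths is standard; see [BGS75]. Initial segments as oracles go back to Jockusch [J68] and Selman [S79]. For such oracles, the gap between parallel and sequential queries for parity is known from bounded-query theory [BGK+00]. No result from these papers is used below.

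## 2. The construction

**Levels.** The *levels* are the numbers $4,16,65536,\dots$, where $k$ is followed by $2^k$. Let $\kappa(x)$ be the largest level that is at most $|x|$. Thus the *strings of level $k$* are those with $k\le|x|<2^k$. Strings shorter than $4$ get parameter $0$, belong to none of our sets, and are rejected by all our algorithms.

Assign to each level $k$ a pair $(M_k,d_k)$, consisting of an oracle machine and an integer $d_k\ge4$. Do this so that the pair is computable in time $\mathrm{poly}(k)$ and every pair is assigned to infinitely many levels. For example, give the $j$-th level the pair whose code is the exponent of $2$ in $j$, with invalid codes standing for a fixed pair. Put

$$n_k=k+2^{\lfloor k/d_k\rfloor},\qquad x_k=1^{n_k}.$$

Since $k<n_k<2^k$, the string $x_k$ has level $k$.

**Lists.** At level $k$ we use a list $w_1,\dots,w_N$ of distinct strings of level $k$, all different from $x_k$. This list is the only thing that varies between the five sets.

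- For $X_1,X_2,X_3,X_4$, take the lexicographically first $N$ strings of length $k$, with $N=1,\ k,\ n_k,\ 2^k$, respectively.
- For $X_5$, take $N=1$ and $w_1=0^{n_k}$.

**The set.** Fix $i$ and write $X=X_i$. Suppose the finite set $X_{<k}$ of members of lower levels has been defined. For $0\le t\le N$, let *run $t$* be the computation of $M_k$ on input $x_k$ with oracle

$$X_{<k}\cup\{w_1,\dots,w_t\},$$

cut off after $2^{k/4}$ steps. An unfinished run counts as rejecting. Call run $t$ *right* if it accepts and $t$ is even, or it rejects and $t$ is odd. Otherwise call it *wrong*.

> Let $t_k$ be the least $t$ whose run is wrong, or $0$ if every run is right. The members of $X$ of level $k$ are $w_1,\dots,w_{t_k}$, together with $x_k$ if $t_k$ is even.

Each level is determined by finitely many finite simulations, so $X$ is decidable.

## 3. The lemma

**Lemma.** *Let $M$ be a Turing kernel for $(X,\kappa)$ of size $g\in2^{o(k)}$. There are infinitely many levels $k$ with $M_k=M$ and $g(k)<n_k$ at which:*

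*(a) run $t_k$ is the complete computation of $M^X$ on $x_k$;*

*(b) for each $1\le t\le N$, runs $t-1$ and $t$ both query $w_t$.*

*Proof.* Let $M^X$ run in time $O(n^c)$, where $c\ge1$ is an integer. Consider the levels assigned the pair $(M,5c)$. Along these levels $n_k=\Theta(2^{k/(5c)})$, so $M^X$ takes $O(2^{k/5})$ steps on $x_k$. Hence, at all sufficiently large such levels, it takes fewer than $2^{k/4}$ steps and $g(k)<n_k$.

At such a level, all its queries on $x_k$ are shorter than $n_k$. On strings shorter than $n_k$, the set $X$ agrees with the oracle of run $t_k$. This proves (a).

Since $M^X$ decides $X$, and $x_k\in X$ exactly when $t_k$ is even, run $t_k$ is right. By the choice of $t_k$, *every* run is then right. So runs $t-1$ and $t$ have opposite outcomes. Their oracles differ only at $w_t$, so the two runs coincide until they query $w_t$. Both must therefore query it. ∎

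## 4. Proof of the Theorem

### Lower bounds

In each row, suppose that $M$ is a kernel of the excluded kind, of size $g\in 2^{o(k)}$, and apply the Lemma.

*Rows 1 and 5.* Here $N=1$. There are only two runs and both query $w_1$, so $M^X$ queries $w_1$ on input $x_k$.

- In row 1, exactly one of $w_1$ and $x_k$ lies in $X$. An ordinary kernel thus gives the wrong answer.
- In row 5, the query has length $n_k>g(k)$, which is too long.

*Row 2.* Suppose $M$ makes at most $q$ queries, for a constant $q$. Before applying the Lemma, add a counter so that this bound holds for every oracle. On a fixed input, the $j$-th query is determined by the previous $j-1$ answers. So all runs together query at most $2^q-1$ distinct strings. By (b) they query at least $N=k$ strings, which is impossible for large $k$.

*Rows 3 and 4.* The queries of $M$ do not depend on the oracle. By (b), $M^X$ therefore queries all of $w_1,\dots,w_N$ on input $x_k$.

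- In row 3, choose $g$ to bound the number of queries as well as their length. Then $N=n_k>g(k)$ queries are too many.
- In row 4, $N=2^k$ queries do not fit into the $2^{k/4}$ steps allowed by (a).

### Upper bounds

*Rows 1–4.* On input $x$, compute $k$ and $n_k$. If $|x|=k$, query $x$ and output the answer. If $x=x_k$, find $t_k$ and accept exactly when it is even. Reject every other input.

To find $t_k$ in rows 1–3, query the whole list and count the positive answers. This takes $1$, $k$ and $n_k=|x|$ nonadaptive queries, respectively. In row 2 the output is computed by a parity circuit of size $O(k)$. In row 4, use binary search: since $w_t\in X$ exactly when $t\le t_k$, it takes at most $k+1$ queries. In every case the time is polynomial in $|x|$ and all queries have length $k$.

*Row 5.* Compute $|x|$ in binary and then $k$, in time $O(n)+\mathrm{poly}(k)$. Carry out the construction through level $k$. There are at most $k$ levels. Each has two runs of at most $2^{k/4}$ steps, and each adds to $X$ exactly one string, of length at most $k+2^{k/4}$.

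The simulated configuration and the list of members found so far thus occupy $\mathrm{poly}(k)\,2^{k/4}$ tape cells. One step, including an oracle query, is simulated by $\mathrm{poly}(k)$ passes over these cells. The total cost is $\mathrm{poly}(k)\,2^{k/2}=O(2^k)$. Finally, compare $x$ with the one member of level $k$. ∎

### The inclusions

The Theorem supplies all five separations in the Hierarchy Theorem. Only two of the inclusions are not immediate from the definitions.

*Constant-query $\subseteq$ psize.* Given a polynomial Turing kernel with at most $q$ queries, simulate it on all $2^q$ answer sequences. Reject on any branch that exceeds its bound on time, query length or number of queries. Then ask all of the at most $2^q-1$ remaining queries at once. The output is a Boolean function of constantly many answers, and the simulation has computed its table.

*Turing $\subseteq$ FPT.* Answer each query using a decision procedure for $X$. Queries have length $\mathrm{poly}(k)$, so the cost of each is bounded by a computable function of $k$.

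This completes the proof of the Hierarchy Theorem. ∎

## 5. Remarks

**Why the proof is shorter.** The construction never tailors oracle answers to a particular kind of kernel. It tries every threshold and keeps one on which the machine fails. The kind of kernel matters only afterwards, when the Lemma is applied.

The oracle of each run is an explicit finite set, so no record of earlier queries has to be kept consistent. Parity of a threshold replaces negation, disjunction and pointer chasing. The last separation is the first one with $w_1$ made too long to query, which removes both the Time Hierarchy Theorem and the parameterization depending on $g$.

**Counting adaptive queries.** After their Theorem 2, the authors of [WBT19] observe that their problem has a polynomial truth-table kernel with $n-1$ queries, while even adaptive polynomial kernels need at least $n-2$ on certain inputs. A small change to our construction recovers this as well.

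Let $W$ consist of the first $n_k-1$ strings of length $k$. Index the runs by all subsets $S\subseteq W$, where run $S$ has oracle $X_{<k}\cup S$ and is right if it accepts exactly when $|S|$ is even. Let $S_k$ be the first subset whose run is wrong, or $\emptyset$ if there is none. Put the elements of $S_k$ into $X$, together with $x_k$ if $|S_k|$ is even.

Querying all of $W$ gives a truth-table kernel of size $k$ with at most $n-1$ queries. Conversely, take any Turing kernel of size $2^{o(k)}$. The proof of the Lemma shows that, at infinitely many levels, its computation on $x_k$ is run $S_k$ and every run is right. For each $w\in W$, runs $S_k$ and $S_k\mathbin{\triangle}\{w\}$ then have opposite outcomes, so the kernel queries $w$. It therefore makes at least $n-1$ queries on infinitely many inputs.
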